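\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue,citecolor=red,linkcolor=black}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mb}{\mathcal{B}}
\newcommand{\Pa}{\mathcal{P}_2^a}
\newcommand{\mm}{\mathrm{m}_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\dive}{div}

\title[Fourth-order aggregation-diffusion by Gaussian mollification]{Weak solutions of fourth-order aggregation-diffusion equations by Gaussian mollification}
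\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global existence theorem of Carrillo, Esposito, Falc\'o and Fern\'andez-Jim\'enez for a thin-film equation with backward diffusion of exponent $m$, in any dimension, for subcritical exponent or subcritical mass. Mollifying the free energy with a Gaussian turns the equation into a Lipschitz ordinary differential equation for the characteristics. Its solutions satisfy exact energy and entropy identities, and one commutator estimate identifies their limit. The limit lies in $L^2(0,T;H^2(\Rd))$ when $m>1+\frac{d}{2d+4}$. For smaller $m$ we obtain this regularity with a decaying weight. We show that the unweighted version, which is part of the original statement, is false for $m=1$; for the exponents in between it remains open. The construction also applies to the two-species system.
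\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem in $\Rd$, $d\ge1$, for the equation
\begin{equation}\label{eq:main}
\partial_t\rho=-\dive(\rho\nabla\Delta\rho)-\chi\Delta\rho^m,
\end{equation}
where $m\ge1$, $\chi>0$, and the unknown is a probability density. The fourth-order term spreads mass, while the second-order term concentrates it. Both come from the free energy
\[
\mf_m[\rho]=\frac12\int_\Rd|\nabla\rho|^2\dx-\frac{\chi}{m-1}\int_\Rd\rho^m\dx,
\]
whose last term is replaced by $-\chi\int\rho\log\rho$ when $m=1$. The two parts of $\mf_m$ scale alike under mass-preserving dilations exactly when $m=m_c:=2+2/d$. In that case the sign of $\mf_m$ is governed by a threshold $\chi_c$, known as the critical mass.

The existence theory for thin-film equations rests on two a priori bounds, for the energy and for the entropy, which go back to Bernis and Friedman \cite{BF90}; see \cite{EG96} for degenerate Cahn--Hilliard equations. One-dimensional problems with backward diffusion are studied in \cite{BP98,NCS10}. The critical mass was identified in \cite{WBB04} for $d=1$ and in \cite{LW17} in higher dimensions. Steady states and supercritical exponents are the subject of the recent work \cite{Bian26}.

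Global existence for \eqref{eq:main} in every dimension, for $m<m_c$ and for $m=m_c$ with $\chi<\chi_c$, is the main result of Carrillo, Esposito, Falc\'o and Fern\'andez-Jim\'enez \cite[Theorem 2.2]{CEFF}. They use the minimising movement scheme \cite{JKO98}. This requires solving a variational problem at each time step, deriving its Euler--Lagrange equation through optimal maps, recovering the entropy estimate by flow interchange \cite{MMS09}, and applying the compactness theorem of Rossi and Savar\'e \cite{RS03}. They also treat the cell-adhesion model of \cite{FBC22}, which has the form
\begin{equation}\label{eq:system}
\partial_t\rho_i=-\dive(\rho_i\nabla q_i),\qquad q_i=\sum_{j=1}^2\big(A_{ij}\Delta\rho_j+B_{ij}\rho_j\big),\qquad i=1,2,
\end{equation}
with $A$ and $B$ symmetric and $A$ positive definite.

Our aim is a proof that needs none of these tools. Let $K$ be a Gaussian of width $\eps$, and let $g(s)$ be a locally Lipschitz approximation of $\frac{\chi m}{m-1}s^{m-1}$. We solve
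\begin{equation}\label{eq:approx}
\partial_t\mu+\dive(\mu v)=0,\qquad v=\nabla K*q,\qquad q=\Delta u+g(u),\qquad u=K*\mu .
\end{equation}
The velocity is smooth and bounded, so the Picard--Lindel\"of theorem gives a global non-negative solution. The energy of $u$ is dissipated at the rate $\int\mu|v|^2$, and the entropy of $\mu$ at the rate $\int q\Delta u$. These two identities bound $u$ in $L^\infty H^1$ and in $L^2H^2$. It remains to move a test function across the convolution. For a Gaussian, the resulting error is $O(\eps)$ in terms of the $H^2$ norm of $u$ alone, which is precisely what the entropy controls.

The use of a mollified energy is due to Lions and Mas-Gallic \cite{LMG01} for the porous medium equation, and it underlies the blob method \cite{CCP19}. The entropy identity and commutator estimates are standard tools in that second-order theory; see \cite{CJT23,CESW24} for recent versions. Solving a mean-field equation along its characteristics is classical \cite{Dob79}, and it was done for a smoothed one-dimensional thin-film model in \cite{OPS22}. The closest work to ours is that of Elbar and Fern\'andez-Jim\'enez \cite{EFJ25}. To obtain a particle method for \eqref{eq:main} on the torus, they combine a mollified energy with a nonlocal Laplacian and an artificial viscosity. Their scheme has four parameters, and they prove its convergence for $m=2$ and bounded data. The Gaussian commutator estimate, Lemma~\ref{lem:commutator}, is what allows us to dispense with the additional terms.

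Exponents close to one need separate attention. The solutions in \cite{CEFF} are required to lie in $L^2(0,T;H^2(\Rd))$. We prove this for
\[
m>m_*:=1+\frac{d}{2(d+2)},
\]
a range that includes all $m\ge3/2$. For $1\le m\le m_*$ we prove it only with a weight that decays at infinity. At $m=1$ this loss is unavoidable, since we show that the statement in \cite{CEFF} is false there. For $1<m\le m_*$ we neither prove nor disprove the unweighted bound, and the argument for it in \cite{CEFF} is not valid. Remark~\ref{rem:comparison} gives the details.

Section~\ref{sec:results} contains the statements and the commutator estimate, and Section~\ref{sec:energy} introduces the function $g$. The existence proof for $m>m_*$ is in Section~\ref{sec:existence}. The remaining exponents and the counterexample occupy Section~\ref{sec:small}, and the system \eqref{eq:system} is treated in Section~\ref{sec:system}.

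\section{Main results and preliminaries}\label{sec:results}

Let $\Pa$ be the set of probability densities $w$ on $\Rd$ with $\mm(w):=\int|x|^2w\dx<\infty$. We write $\|\cdot\|_p$ for the norm of $L^p(\Rd)$, and $L^2_TH^k$ for $L^2(0,T;H^k(\Rd))$. Integrals in $x$ are over $\Rd$ unless stated otherwise. We set $2^*=\infty$ for $d\le2$ and $2^*=2d/(d-2)$ for $d\ge3$.

For a probability density $w$ with $\nabla w\in L^2$, the Gagliardo--Nirenberg inequality \cite{Nir59} reads
\begin{equation}\label{eq:GN}
\int w^p\dx\le C\|\nabla w\|_2^{\frac{2d(p-1)}{d+2}},\qquad 1\le p<2^*.
\end{equation}
The exponent on the right is smaller than $2$ for $p<m_c$ and equal to $2$ for $p=m_c$. If $C_{GN}$ is the best constant for $p=m_c$, the critical mass is $\chi_c:=(m_c-1)/(2C_{GN})$. Our standing assumption is
\begin{equation}\label{eq:H}
1\le m<m_c,\qquad\text{or}\qquad m=m_c\ \text{ and }\ \chi<\chi_c.
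\end{equation}
The data $\rho_0\in\Pa$ of finite energy are exactly those in $H^1(\Rd)$.

\begin{defn}[Weak solution]\label{def:weak}
A narrowly continuous curve $\rho:[0,T]\to\Pa$ with $\rho(0)=\rho_0$ is a weak solution of \eqref{eq:main} if:
\begin{enumerate}[label=$\roman*$)]
\item $\rho\in L^\infty(0,T;H^1(\Rd)\cap L^p(\Rd))$ for all $p\in[1,2^*]$, with $p<\infty$ if $d=2$, and $\rho\in L^2(0,T;H^2_{\rm loc}(\Rd))$;
\item for all $\varphi\in C_c^2(\Rd)$ and $0\le s_1<s_2\le T$,
\[
\int\varphi\,\big(\rho(s_2)-\rho(s_1)\big)\dx=-\int_{s_1}^{s_2}\!\!\int\big(\rho\Delta\rho\,\Delta\varphi+\Delta\rho\,\nabla\rho\cdot\nabla\varphi+\chi\rho^m\Delta\varphi\big)\dx\dt.
\]
\end{enumerate}
\end{defn}

\begin{thm}\label{thm:main}
Assume \eqref{eq:H}, and let $\rho_0\in\Pa\cap H^1(\Rd)$ and $T>0$. Then \eqref{eq:main} has a weak solution $\rho$ on $[0,T]$ such that:
\begin{enumerate}[label=$(\arabic*)$]
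\item $\rho\in L^2_TH^2$, if $m>m_*$;
\item $(1+|x|^2)^{-d/2}\rho\in L^2_TH^2$, if $1\le m\le m_*$.
\end{enumerate}
\end{thm}

The weight in the second case cannot be dropped in general.

\begin{thm}\label{thm:counter}
Let $m=1$, $\chi>0$ and $d\ge1$. There is $\rho_0\in\Pa\cap H^1(\Rd)$ such that, for every $T>0$, no weak solution with datum $\rho_0$ belongs to $L^2_TH^2$.
\end{thm}

\begin{rem}[Comparison with \cite{CEFF}]\label{rem:comparison}
Numbering and comments refer to the arXiv version of July 2023. Theorem~\ref{thm:main} differs from \cite[Theorem 2.2]{CEFF} in two respects.

First, the value $p=\infty$ is allowed there when $d=2$. It has to be excluded, because a narrowly continuous curve in $L^\infty(0,T;L^\infty)$ has a bounded initial value, and $\Pa\cap H^1(\R^2)$ contains unbounded densities.

Second, $\rho\in L^2_TH^2$ is asserted there for all $m\ge1$. For $m=1$ this is disproved by Theorem~\ref{thm:counter}; in the proof of \cite[Lemma 4.2]{CEFF} a factor $1/s$ is lost when the Fisher information is integrated along the heat flow. For $1<m<3/2$ the same proof uses $\int w^\theta\le(\int w)^\theta$ with $\theta=2(m-1)<1$, which fails on $\Rd$, as dilations show. Theorem~\ref{thm:main} recovers the assertion for $m_*<m<3/2$. For $1<m\le m_*$ our conclusion is weaker than the printed one, of which we know no valid proof; see also Remark~\ref{rem:droplets}.
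\end{rem}

For the system we recover \cite[Theorem 2.3]{CEFF}, with the same proviso on $p$ when $d=2$.

\begin{thm}\label{thm:system}
Let $\rho_{1,0},\rho_{2,0}\in\Pa\cap H^1(\Rd)$ and $T>0$. There are narrowly continuous curves $\rho_1,\rho_2:[0,T]\to\Pa$ with these initial values, which satisfy Definition~\ref{def:weak}\,$i)$, belong to $L^2_TH^2$, and solve \eqref{eq:system} in the sense that
\[
\int\varphi\,\big(\rho_i(s_2)-\rho_i(s_1)\big)\dx=-\int_{s_1}^{s_2}\!\!\int q_i\dive(\rho_i\nabla\varphi)\dx\dt
\]
for all $\varphi\in C_c^2(\Rd)$, $0\le s_1<s_2\le T$ and $i=1,2$.
\end{thm}

\subsection{Preliminaries}
Small powers of $w\in\Pa$ are controlled by the second moment. Indeed, for $\frac d{d+2}<p<1$, H\"older's inequality gives
\begin{equation}\label{eq:small}
\int w^p\dx\le(1+\mm(w))^p\Big(\int(1+|x|^2)^{-\frac p{1-p}}\dx\Big)^{1-p}\le C(1+\mm(w)).
\end{equation}
Since $-Cs^p\le s\log s\le s^2$, the entropy $\me[w]:=\int w\log w\dx$ satisfies
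\begin{equation}\label{eq:entropybounds}
-C(1+\mm(w))\le\me[w]\le\|w\|_2^2.
\end{equation}
Recall also that $\|D^2w\|_2=\|\Delta w\|_2$ for $w\in H^2(\Rd)$.

Throughout, $K=K_\eps$ denotes the Gaussian $(2\pi\eps^2)^{-d/2}e^{-|x|^2/2\eps^2}$, with $0<\eps\le1$. The next lemma is the only place where this choice matters.

\begin{lem}[Gaussian commutator]\label{lem:commutator}
Let $\mu\in\Pa$, $u=K*\mu$ and $\psi\in C_c^\infty(\Rd;\Rd)$. Then
\[
\|\dive K*(\mu\psi)-\dive(u\psi)\|_2\le C(d)\,\eps\,\|\psi\|_{C^2}\|u\|_{H^2}.
\]
\end{lem}

\begin{proof}
Direct computation shows that
\[
-z_j\partial_iK(z)=\delta_{ij}K(z)+\eps^2\partial_{ij}K(z),\qquad |z|^2|\nabla K(z)|\le C\eps K_{\sqrt2\eps}(z)=C\eps\,(K*K)(z).
\]
We insert the expansion $\psi(x-z)=\psi(x)-D\psi(x)z+O(\|\psi\|_{C^2}|z|^2)$ into
\[
\dive K*(\mu\psi)(x)=\int\nabla K(z)\cdot\psi(x-z)\,\mu(x-z)\,\mathrm{d}z .
\]
The constant term gives $\psi\cdot\nabla u$, and the linear term gives $u\dive\psi+\eps^2D\psi:D^2u$. Because $\mu\ge0$, the remainder is bounded pointwise by $C\eps\|\psi\|_{C^2}K*u$. Finally, $\|K*u\|_2\le\|u\|_2$.
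\end{proof}

\section{Properties of the regularised energy}\label{sec:energy}

For $m<2$ the first variation of $\mf_m$ is not Lipschitz near the vacuum, so we modify it there. For $0<\delta\le1$ and $s\ge0$, set
\[
G_\delta(s)=\chi s\int_0^s\frac{r^{m-1}}{r+\delta}\,\mathrm{d}r,\qquad g_\delta=G_\delta',\qquad P_\delta(s)=sg_\delta(s)-G_\delta(s)=\frac{\chi s^{m+1}}{s+\delta},
\]
and let $P_0(s)=\chi s^m$. Then $g_\delta\in C^1([0,\infty))$, $g_\delta(0)=0$, and
\begin{equation}\label{eq:g}
0\le g_\delta'(s)=\frac{P_\delta'(s)}s\le\chi(m+1)\frac{s^{m-1}}{s+\delta}.
\end{equation}
In particular, $g_\delta(s)\le Cs^{m-1}$ if $m>1$, and $g_\delta'\le C/\delta$ if $m\le2$. The regularised energy is
\[
\mf^\delta[w]=\frac12\|\nabla w\|_2^2-\int G_\delta(w)\dx.
\]
Assumption \eqref{eq:H} makes it coercive, by the same application of \eqref{eq:GN} as in \cite{CEFF}.

\begin{prop}[Coercivity]\label{prop:coercive}
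Assume \eqref{eq:H}. There are $c,C>0$, depending only on $d,m,\chi$, such that for all $w,w_0\in\Pa\cap H^1(\Rd)$,
\[
\mf^\delta[w]-\mf^\delta[w_0]\ge c\|\nabla w\|_2^2-C\big(1+\|\nabla w_0\|_2^2+\mm(w_0)\big).
\]
\end{prop}

\begin{proof}
If $m>1$, then $0\le G_\delta(s)\le\frac\chi{m-1}s^m$. By \eqref{eq:GN}, $\int G_\delta(w)\dx$ is at most $\frac14\|\nabla w\|_2^2+C$ for $m<m_c$, and at most $\frac{\chi}{2\chi_c}\|\nabla w\|_2^2$ for $m=m_c$.

If $m=1$, then $G_\delta(s)=\chi s\log(s+\delta)-\chi s\log\delta$. The linear term cancels because $w$ and $w_0$ have the same mass. From $\log s\le\log(s+\delta)\le s$, \eqref{eq:GN} and \eqref{eq:entropybounds} we get
\[
\int\big(G_\delta(w)-G_\delta(w_0)\big)\dx\le\chi\|w\|_2^2-\chi\me[w_0]\le\frac14\|\nabla w\|_2^2+C(1+\mm(w_0)).\qedhere
\]
\end{proof}

\section{Existence of weak solutions via Gaussian mollification}\label{sec:existence}

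Fix $\rho_0$ and $T$ as in Theorem~\ref{thm:main}, and consider \eqref{eq:approx} with $K=K_\eps$, $g=g_\delta$ and $\mu_0=\rho_0$. A subscript $t$ denotes evaluation at time $t$. Except in the next proof, constants do not depend on $\eps$ or $\delta$.

\begin{prop}[Approximate solutions]\label{prop:ode}
Problem \eqref{eq:approx} has a solution of the form $\mu_t=(X_t)_\#\rho_0$, where $X_t$ is the flow of $v$, and $v\in C([0,T];C_b^k(\Rd;\Rd))$ for every $k$.
\end{prop}

\begin{proof}
For $Y$ in the Banach space $C_b(\Rd;\Rd)$, define
\[
u[Y](x)=\int K(x-y-Y(y))\rho_0(y)\,\mathrm{d}y,\qquad v[Y]=\nabla\Delta K*u[Y]+\nabla K*g(u[Y]).
\]
Then $0\le u[Y]\le\|K\|_\infty$ and $\|u[Y]-u[Z]\|_\infty\le\|\nabla K\|_\infty\|Y-Z\|_\infty$. All derivatives of $K$ are integrable and $g$ is Lipschitz on bounded intervals, so $Y\mapsto v[Y]$ is bounded and Lipschitz with values in each $C^k_b$. Hence
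\[
\dot Y=v[Y]\circ(\mathrm{id}+Y),\qquad Y_0=0,
\]
is a globally Lipschitz equation in $C_b(\Rd;\Rd)$, and it has a global solution. The map $X_t=\mathrm{id}+Y_t$ is the flow of $v_t=v[Y_t]$. Thus $\mu_t=(X_t)_\#\rho_0$ solves the continuity equation, and $K*\mu_t=u[Y_t]$.
\end{proof}

\begin{lem}[Energy estimate]\label{lem:energy}
We have $\int_0^T\!\int\mu|v|^2\dx\dt\le C$. Moreover, for $s,t\in[0,T]$ and $\varphi\in C_b^1(\Rd)$,
\begin{equation}\label{eq:bounds}
\|\nabla u_t\|_2+\mm(u_t)\le C,\qquad\Big|\int\varphi\,(u_t-u_s)\dx\Big|\le C\|\nabla\varphi\|_\infty|t-s|^{1/2}.
\end{equation}
\end{lem}

\begin{proof}
The curve $u_t=\int K(\cdot-X_t(y))\rho_0(y)\,\mathrm{d}y$ is $C^1$ with values in every $H^k(\Rd)$, and $\partial_tu=-\dive K*(\mu v)$. Since $K$ is even,
\[
\frac{\mathrm d}{\mathrm dt}\mf^\delta[u]=-\int q\,\partial_tu\dx=-\int\mu v\cdot\nabla K*q\dx=-\int\mu|v|^2\dx.
\]
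As $\|\nabla u_0\|_2\le\|\nabla\rho_0\|_2$ and $\mm(u_0)\le\mm(\rho_0)+d$, Proposition~\ref{prop:coercive} bounds both $\|\nabla u_t\|_2$ and $\int_0^T\!\int\mu|v|^2$. Next, by Cauchy--Schwarz,
\[
\int|X_t-X_s|^2\rho_0\,\mathrm{d}y\le|t-s|\int_0^T\!\!\int\mu|v|^2\dx\,\mathrm{d}\tau\le C|t-s|.
\]
With $s=0$ this bounds $\mm(u_t)=\mm(\mu_t)+d\eps^2$. It also gives the last inequality in \eqref{eq:bounds}, because $\int\varphi u_t\dx=\int(K*\varphi)(X_t)\rho_0\,\mathrm{d}y$.
\end{proof}

\subsection{The entropy estimate}
The contribution of the backward diffusion is measured by
\[
\Lambda:=\int_0^T\|g_\delta(u_t)\|_2^2\dt.
\]
If $m_*<m\le m_c$, then $\frac d{d+2}<2(m-1)<2^*$. Therefore \eqref{eq:GN}, \eqref{eq:small}, \eqref{eq:g} and \eqref{eq:bounds} give
\begin{equation}\label{eq:Lambda}
\Lambda\le C\quad\text{if }m>m_*,\qquad\qquad\Lambda\le C\delta^{-2}\quad\text{if }m\le2.
\end{equation}

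\begin{lem}[$H^2$ bound]\label{lem:entropy}
We have $\|u\|_{L^2_TH^2}^2+\|q\|^2_{L^2_TL^2}\le C(1+\Lambda)$.
\end{lem}

\begin{proof}
The map $X_T$ is a diffeomorphism, so the change of variables formula and Liouville's formula give
\[
\mu_T(X_T(y))=\rho_0(y)\exp\Big(-\int_0^T\dive v_t(X_t(y))\dt\Big).
\]
We take logarithms and integrate against $\rho_0$. Since $\dive v=\Delta K*q$,
\begin{equation}\label{eq:entropy}
\me[\rho_0]-\me[\mu_T]=\int_0^T\!\!\int\mu\dive v\dx\dt=\int_0^T\!\!\int q\,\Delta u\dx\dt.
\end{equation}
The left-hand side is at most $C$ by \eqref{eq:entropybounds} and the moment bound. The claim follows from $2q\Delta u=q^2+(\Delta u)^2-g_\delta(u)^2$.
\end{proof}

\subsection{Consistency of the approximation}
For $\delta\in[0,1]$ and a compactly supported vector field $\psi$, put
\[
\mb_\delta[w;\psi]:=-\int\big(\Delta w\,\dive(w\psi)+P_\delta(w)\dive\psi\big)\dx.
\]
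Condition $ii)$ of Definition~\ref{def:weak} is the case $\delta=0$ of
\begin{equation}\label{eq:weakdelta}
\int\varphi\,\big(\rho(s_2)-\rho(s_1)\big)\dx=\int_{s_1}^{s_2}\mb_\delta[\rho;\nabla\varphi]\dt,
\end{equation}
and by density it suffices to check it for $\varphi\in C_c^\infty(\Rd)$. Let $\delta>0$ and $0\le w\in H^2(\Rd)$, and suppose that $w$ is bounded or $m\le2$. Integrating $\nabla G_\delta(w)\cdot\psi$ by parts, we find
\begin{equation}\label{eq:Bq}
\mb_\delta[w;\psi]=-\int\big(\Delta w+g_\delta(w)\big)\dive(w\psi)\dx.
\end{equation}
On the other hand, $\int\mu v\cdot\psi\dx=-\int q\dive K*(\mu\psi)\dx$. Lemmas~\ref{lem:commutator} and~\ref{lem:entropy} therefore give, for every $\psi\in C_c^\infty([0,T]\times\Rd;\Rd)$,
\begin{equation}\label{eq:consistency}
\int_0^T\Big|\int\mu v\cdot\psi\dx-\mb_\delta[u;\psi]\Big|\dt\le C_\psi\,\eps\,(1+\Lambda).
\end{equation}
Now test the continuity equation with $\varphi\in C_c^\infty(\Rd)$, and note that $|\int\varphi(\mu_t-u_t)\dx|\le C\eps\|\nabla\varphi\|_\infty$. We conclude that
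\begin{equation}\label{eq:almost}
u\ \text{ satisfies \eqref{eq:weakdelta} up to an error of at most }\ C_\varphi\,\eps\,(1+\Lambda).
\end{equation}

We state the compactness argument with a weight $\zeta$, so that it also serves in Section~\ref{sec:small}.

\begin{prop}[Compactness]\label{prop:compact}
Let $\zeta$ be smooth, positive and bounded, and let $\delta_n\to\delta$ in $[0,1]$. Suppose that the curves $u^n:[0,T]\to\Pa$ satisfy \eqref{eq:bounds} uniformly in $n$, and that $\zeta u^n$ is bounded in $L^2_TH^2$. Then, along a subsequence:
\begin{enumerate}[label=$(\arabic*)$]
\item $u^n\to\rho$ in $C([0,T];L^p(\Rd))$ for $1\le p<2^*$, and $\rho$ satisfies \eqref{eq:bounds} with the same constant;
\item $\zeta u^n\to\zeta\rho$ weakly in $L^2_TH^2$ and strongly in $L^2_TH^1$;
\item $\int_{s_1}^{s_2}\mb_{\delta_n}[u^n;\psi]\dt\to\int_{s_1}^{s_2}\mb_\delta[\rho;\psi]\dt$ for all $s_1<s_2$ and $\psi\in C_c^\infty([0,T]\times\Rd;\Rd)$.
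\end{enumerate}
\end{prop}

\begin{proof}
The densities with $\|\nabla w\|_2+\mm(w)\le C$ form a compact subset of $L^p(\Rd)$ for $1\le p<2^*$, by Rellich's theorem, the moment bound and \eqref{eq:GN}. For $f=u^n_t-u^n_s$ and any $r\in(0,1]$, \eqref{eq:bounds} gives
\[
\|f\|_2^2=\int f\,(f-K_r*f)\dx+\int f\,K_r*f\dx\le Cr+Cr^{-d-1}|t-s|^{1/2}.
\]
So the curves are equicontinuous in $L^2$, and the Arzel\`a--Ascoli theorem yields (1) for $p=2$. The other exponents follow, since all these $L^p$ distances are uniformly equivalent on our compact set.

Statement (2) follows from (1) and $\|\nabla f\|_2^2\le\|f\|_2\|\Delta f\|_2$. In particular, on the support of $\psi$, $\Delta u^n$ converges weakly and $\dive(u^n\psi)$ converges strongly in $L^2$. Finally, $P_\delta(s)$ is continuous in $(\delta,s)$ and bounded by $\chi s^m$, and $m<2^*$. Hence $P_{\delta_n}(u^n)\to P_\delta(\rho)$ in $L^1((0,T)\times\Rd)$ by (1) and Vitali's theorem. This proves (3).
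\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $m>m_*$]
Take $\delta=\eps\to0$. By \eqref{eq:Lambda}, $\Lambda$ stays bounded, so Lemmas~\ref{lem:energy} and~\ref{lem:entropy} allow us to apply Proposition~\ref{prop:compact} with $\zeta=1$. The limit $\rho$ is a curve in $\Pa$, continuous in $L^1$, with $\rho(0)=\lim K_\eps*\rho_0=\rho_0$. It belongs to $L^\infty(0,T;H^1(\Rd))\cap L^2_TH^2$, and the $L^p$ bounds follow from the Sobolev embedding. Passing to the limit in \eqref{eq:almost} gives \eqref{eq:weakdelta} with $\delta=0$.
\end{proof}

\section{Exponents close to one}\label{sec:small}

For $m\le m_*$ the second moment no longer controls $\Lambda$ uniformly in $\delta$. We therefore let $\eps\to0$ first, and then obtain a weighted $H^2$ bound from the dissipation of energy. Using this dissipation to control lower derivatives is in the spirit of Bernis' inequalities \cite{Ber96}.

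\subsection{A weighted bound}
Let $\zeta=(1+|x|^2)^{-d/2}$. We use only that $0<\zeta\le1$, $\zeta\in L^2(\Rd)$ and $|\nabla\zeta|+|\Delta\zeta|\le C\zeta$. For $0\le w\in H^2(\Rd)$, let $R[w]=|\nabla w|^2/w$ on $\{w>0\}$ and $R[w]=0$ elsewhere; recall that $\nabla w$ and $D^2w$ vanish almost everywhere on $\{w=0\}$. We need an inequality of Lions and Villani \cite{LV95},
\begin{equation}\label{eq:LV}
\|R[w]\|_2\le3\|\Delta w\|_2.
\end{equation}
To prove it, note that for $0\le w\in C_c^\infty(\Rd)$ and $\sigma>0$,
\[
\int\frac{|\nabla w|^4}{(w+\sigma)^2}\dx=\int\frac{\dive(|\nabla w|^2\nabla w)}{w+\sigma}\dx\le\big(\|\Delta w\|_2+2\|D^2w\|_2\big)\Big\|\frac{|\nabla w|^2}{w+\sigma}\Big\|_2.
\]
The general case follows by density and Fatou's lemma, and then by letting $\sigma\to0$.

\begin{lem}[Weighted $H^2$ bound]\label{lem:weighted}
Let $m\le2$, $0<\delta\le1$, $0\le w\in H^2(\Rd)$ and $q=\Delta w+g_\delta(w)$. Suppose that $\nabla(wq)=q\nabla w+wV$ in the sense of distributions, where $\int w|V|^2\dx<\infty$. Then, with $C=C(d,m,\chi)$,
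\[
\|\zeta w\|_{H^2}^2\le C\Big(1+\|w\|_{H^1}^2+\int w|V|^2\dx\Big).
\]
\end{lem}

\begin{proof}
Write $R=R[w]$. Both $q$ and $R$ belong to $L^2(\Rd)$.

\textbf{Step 1:} Testing with $\zeta^2\nabla\log w$. We use the product rule \cite[(7.18)]{GT}: if $a,b\in W^{1,1}_{\rm loc}$ and both $ab$ and $a\nabla b+b\nabla a$ are locally integrable, then the latter is the weak gradient of $ab$. Take $a=wq$ and, componentwise, $b=\zeta^2\nabla w/(w+\sigma)$ with $\sigma>0$. Then
\[
w|Db|\le|D(\zeta^2\nabla w)|+R,\qquad|b||\nabla w|\le R,\qquad w|b||V|\le\zeta^2|V||\nabla w|\le w|V|^2+\zeta^2R.
\]
Hence $ab\in W^{1,1}(\Rd)$, and $\int\dive(ab)\dx=0$ reads
\[
\int q\Big(\frac w{w+\sigma}\dive(\zeta^2\nabla w)+\frac{\sigma\zeta^2|\nabla w|^2}{(w+\sigma)^2}\Big)\dx=-\int\frac w{w+\sigma}\,\zeta^2V\cdot\nabla w\dx.
\]
As $\sigma\to0$, dominated convergence gives $\int q\dive(\zeta^2\nabla w)\dx=-\int\zeta^2V\cdot\nabla w\dx$. After an integration by parts in the term containing $g_\delta(w)$, this becomes
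\begin{equation}\label{eq:tested}
\|\zeta\Delta w\|_2^2=-2\int\zeta\Delta w\,\nabla\zeta\cdot\nabla w\dx+\int\zeta^2\,wg_\delta'(w)R\dx-\int\zeta^2V\cdot\nabla w\dx.
\end{equation}

\textbf{Step 2:} Absorption. Let $N=\|\zeta\Delta w\|_2$ and $L=1+\|w\|_{H^1}$, so that $\|\zeta w\|_{H^2}\le C(N+L)$. Since $\zeta R\le2R[\zeta w]+Cw$, inequality \eqref{eq:LV} gives $\|\zeta R\|_2\le C(N+L)$. By \eqref{eq:g}, $wg_\delta'(w)\le C(1+w)$ uniformly in $\delta$. Thus \eqref{eq:tested} implies
\[
N^2\le CLN+C\|\zeta(1+w)\|_2\|\zeta R\|_2+\int w|V|^2\dx\le CL(N+L)+\int w|V|^2\dx,
\]
and Young's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $1\le m\le m_*$]
Fix $\delta$ and let $\eps\to0$. By \eqref{eq:Lambda}, $\Lambda$ stays bounded. As in Section~\ref{sec:existence}, we obtain a solution $\rho^\delta\in L^2_TH^2$ of \eqref{eq:weakdelta} with datum $\rho_0$, which satisfies \eqref{eq:bounds} uniformly in $\delta$.

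By Lemma~\ref{lem:energy}, $|\int_0^T\!\int\mu v\cdot\psi|\le C(\int_0^T\!\int\mu|\psi|^2)^{1/2}$ for every test field $\psi$. Letting $\eps\to0$ and using \eqref{eq:consistency}, we get
\[
\Big|\int_0^T\mb_\delta[\rho^\delta;\psi]\dt\Big|\le C\Big(\int_0^T\!\!\int\rho^\delta|\psi|^2\dx\dt\Big)^{1/2},
\]
with $C$ independent of $\delta$. By the Riesz representation theorem, the functional on the left equals $\int_0^T\!\int\rho^\delta V\cdot\psi$ for some $V$ with $\int_0^T\!\int\rho^\delta|V|^2\le C^2$. In view of \eqref{eq:Bq}, this says that $w=\rho^\delta(t)$ and $V(t)$ satisfy the hypotheses of Lemma~\ref{lem:weighted} for almost every $t$. Hence $\zeta\rho^\delta$ is bounded in $L^2_TH^2$. We let $\delta\to0$ in \eqref{eq:weakdelta} by Proposition~\ref{prop:compact}, and conclude as before.
\end{proof}

\subsection{Failure of the unweighted bound}
The counterexample consists of many small droplets. Backward diffusion would make the variance of each of them negative, unless the Hessian is large enough to prevent it. This is a localised form of the second-moment argument used for blow-up in \cite{LW17,CEFF}.

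\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\gamma=\frac d{d+2}$, and let $\omega$ be a smooth probability density supported in the unit ball. For $j\in\mathbb Z^d$ with $|j|\ge2$, set $M_j=c\,(|j|^d\log|j|)^{-1/\gamma}$, with $c$ such that $\sum M_j=1$, and $r_j=\frac14M_j^{1/(d+2)}$. Define
\[
\rho_0(x)=\sum_{|j|\ge2}M_jr_j^{-d}\,\omega\Big(\frac{x-j}{r_j}\Big).
\]
Then $\sum|j|^2M_j<\infty$ and $\|\nabla\rho_0\|_2^2=C\sum M_j^2r_j^{-d-2}<\infty$, so $\rho_0\in\Pa\cap H^1(\Rd)$. However, $\sum M_j^\gamma=\infty$.

Suppose that $\rho\in L^2_TH^2$ is a weak solution. We may assume that $T\le1$ is as small as we wish. Below, $C$ does not depend on $j$ or $T$. For $j\in\mathbb Z^d$, let $Q_j=j+(-1,1)^d$ and
\begin{gather*}
a_j=\sup_{t\le T}\int_{Q_j}\rho(t)\dx,\qquad b_j=\sup_{t\le T}\int_{j+[-\frac12,\frac12]^d}\rho(t)\dx,\\
E_j=\int_0^T\|\rho\|_{H^1(Q_j)}^2\dt,\qquad D_j=\int_0^T\|\rho\|_{H^2(Q_j)}^2\dt.
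\end{gather*}

\textbf{Step 1:} Local moments. For $\varphi\in C_c^\infty(\Rd)$, integration by parts gives
\[
-\int\Delta\rho\,\dive(\rho\nabla\varphi)\dx=\int\Big(\rho\nabla\rho\cdot\nabla\Delta\varphi+D^2\varphi\nabla\rho\cdot\nabla\rho+\frac12|\nabla\rho|^2\Delta\varphi\Big)\dx.
\]
So for $\varphi\in C_c^\infty(Q_0)$, $\varphi_j=\varphi(\cdot-j)$ and $t\le T$,
\begin{equation}\label{eq:local}
\Big|\int\varphi_j\,(\rho(t)-\rho_0)\dx+\chi\int_0^t\!\!\int\rho\,\Delta\varphi_j\dx\,\mathrm{d}s\Big|\le C_\varphi E_j.
\end{equation}
Fix $0\le\theta\in C_c^\infty((-\frac34,\frac34)^d)$ with $\theta=1$ on $[-\frac12,\frac12]^d$, and let $\Phi=|x|^2\theta\ge0$. For $|j|\ge2$, the choices $\varphi=\theta$, $\varphi=\Delta\Phi$ and $\varphi=\Phi$ in \eqref{eq:local} give, respectively,
\begin{gather*}
b_j\le M_j+CTa_j+CE_j,\qquad\int\rho(t)\Delta\Phi_j\dx\ge2dM_j-CTa_j-CE_j,\\
\chi\int_0^T\!\!\int\rho\,\Delta\Phi_j\dx\dt\le r_j^2M_j+CE_j.
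\end{gather*}
For all but finitely many $j$ we have $r_j^2\le d\chi T$. For these $j$, the last two inequalities yield $M_j\le CTa_j+CE_j/T$, and the first one then gives
\begin{equation}\label{eq:bj}
b_j\le CTa_j+CE_j/T.
\end{equation}

\textbf{Step 2:} Summation. On the cube $Q_j$, the Gagliardo--Nirenberg inequality \cite{Nir59} reads $\|w\|_{H^1}\le C\|w\|_{L^1}^{2/(d+4)}\|w\|_{H^2}^{(d+2)/(d+4)}$. By the inequalities of H\"older and Young,
\[
E_j\le Ca_j^{\frac4{d+4}}D_j^{\frac{d+2}{d+4}}\le T^2a_j+C_TD_j^{1/\gamma}.
\]
Let $S$ be the operator that averages a sequence over the $3^d$ indices $i$ with $|i-j|_\infty\le1$, and let $\beta_j=b_j^\gamma\in[0,1]$. Since $\gamma<1$, we have $a_j^\gamma\le3^d(S\beta)_j$. Raising \eqref{eq:bj} to the power $\gamma$ and fixing $T$ small, we obtain
\[
\beta\le\tfrac12S\beta+e,
\]
where $e_j=C_TD_j$, except at the finitely many excluded indices, where $e_j=1$. The sequence $e$ is summable because $\rho\in L^2_TH^2$. Iteration gives $\beta\le\sum_{n\ge0}2^{-n}S^ne$, and $S$ preserves sums. Hence $\sum M_j^\gamma\le\sum\beta_j\le2\sum e_j<\infty$, a contradiction.
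\end{proof}

\begin{rem}[The range $1<m\le m_*$]\label{rem:droplets}
At least for $d=1$, where $m_*=7/6$, finite energy and second moment do not force a weak solution into $L^2_TH^2$ in this range. Let $U\in C^{1,1}(\R)$ be the compactly supported droplet defined by $(U')^2=2(U-\frac\chi{m-1}U^m)$, cf.~\cite{LP00}, and let $U_h(x)=hU(h^{(m-2)/2}x)$. Since $U_h''+\frac{\chi m}{m-1}U_h^{m-1}$ is constant on $\{U_h>0\}$, any locally finite sum of translates of such droplets with disjoint supports is stationary. For each large $k$, pack $[2^k,2^{k+1}]$ with as many droplets of parameter $h_k=(k2^k)^{-3}$ as possible. The resulting function $\rho$ satisfies
\[
\mm(\rho)\asymp\sum8^kh_k<\infty,\qquad\|\rho'\|_2^2\asymp\sum2^kh_k^m<\infty,\qquad\|\rho''\|_2^2\asymp\sum2^kh_k^{2(m-1)}=\infty,
\]
and the same scaling normalises its mass. As uniqueness is not known, this does not exclude another solution with the same datum in $L^2_TH^2$.
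\end{rem}

\section{Extension to systems of two species}\label{sec:system}

The potentials in \eqref{eq:system} are linear, so the parameter $\delta$ is not needed.

\begin{proof}[Proof of Theorem~\ref{thm:system}]
We transport each $\rho_{i,0}$ by its own velocity:
\[
\partial_t\mu_i+\dive(\mu_iv_i)=0,\qquad v_i=\nabla K*q_i^\eps,\qquad q_i^\eps=\sum_j(A_{ij}\Delta u_j+B_{ij}u_j),\qquad u_i=K*\mu_i.
\]
The proof of Proposition~\ref{prop:ode} applies in $C_b(\Rd;\Rd)^2$. As $A$ and $B$ are symmetric, the computation of Lemma~\ref{lem:energy} gives
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\sum_{i,j}\int\big(A_{ij}\nabla u_i\cdot\nabla u_j-B_{ij}u_iu_j\big)\dx=-\sum_i\int\mu_i|v_i|^2\dx.
\]
This energy is at least $c\sum_i\|\nabla u_i\|_2^2-C$, by the positivity of $A$ and \eqref{eq:GN} with $p=2$. Hence each $u_i$ satisfies \eqref{eq:bounds}. Summing \eqref{eq:entropy} over the species, we get
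\[
C\ge\sum_i\int_0^T\!\!\int q_i^\eps\Delta u_i\dx\dt\ge\sum_i\int_0^T\big(c\|\Delta u_i\|_2^2-C\|u_i\|_2^2\big)\dt,
\]
so $u_i$ is bounded in $L^2_TH^2$ and $q_i^\eps$ in $L^2_TL^2$. By Lemma~\ref{lem:commutator}, for $\varphi\in C_c^\infty(\Rd)$,
\[
\int\varphi\,\big(u_i(s_2)-u_i(s_1)\big)\dx=-\int_{s_1}^{s_2}\!\!\int q_i^\eps\dive(u_i\nabla\varphi)\dx\dt+O(\eps).
\]
Parts (1) and (2) of Proposition~\ref{prop:compact}, with $\zeta=1$, provide limits $\rho_i$ with the required regularity. Along the subsequence, $q_i^\eps$ converges weakly and $\dive(u_i\nabla\varphi)$ converges strongly in $L^2_TL^2$, so the identity passes to the limit. It extends to $\varphi\in C_c^2(\Rd)$ by density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber96}
F.~Bernis. Integral inequalities with applications to nonlinear degenerate parabolic equations. In \emph{Nonlinear Problems in Applied Mathematics}, pages 57--65. SIAM, Philadelphia, 1996.

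\bibitem{BF90}
F.~Bernis and A.~Friedman. Higher order nonlinear degenerate parabolic equations. \emph{J. Differential Equations}, 83(1):179--206, 1990.

\bibitem{BP98}
A.~L. Bertozzi and M.~C. Pugh. Long-wave instabilities and saturation in thin film equations. \emph{Comm. Pure Appl. Math.}, 51(6):625--661, 1998.

\bibitem{Bian26}
S.~Bian. Steady states and dynamics of a higher dimensional thin film equation. arXiv:2602.18827, 2026.

\bibitem{CCP19}
J.~A. Carrillo, K.~Craig, and F.~S. Patacchini. A blob method for diffusion. \emph{Calc. Var. Partial Differential Equations}, 58(2):Paper No.~53, 2019.

\bibitem{CEFF}
J.~A. Carrillo, A.~Esposito, C.~Falc\'o, and A.~Fern\'andez-Jim\'enez. Competing effects in fourth-order aggregation-diffusion equations. arXiv:2307.14706, 2023. Published in \emph{Proc. Lond. Math. Soc.}, 2024, doi:10.1112/plms.12623.

\bibitem{CESW24}
J.~A. Carrillo, A.~Esposito, J.~Skrzeczkowski, and J.~S.-H. Wu. Nonlocal particle approximation for linear and fast diffusion equations. arXiv:2408.02345, 2024.

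\bibitem{CJT23}
K.~Craig, M.~Jacobs, and O.~Turanova. Nonlocal approximation of slow and fast diffusion. arXiv:2312.11438, 2023.

\bibitem{Dob79}
R.~L. Dobrushin. Vlasov equations. \emph{Funct. Anal. Appl.}, 13(2):115--123, 1979.

\bibitem{EFJ25}
C.~Elbar and A.~Fern\'andez-Jim\'enez. A deterministic particle approximation for a fourth-order equation. arXiv:2512.11441, 2025.

\bibitem{EG96}
C.~M. Elliott and H.~Garcke. On the Cahn--Hilliard equation with degenerate mobility. \emph{SIAM J. Math. Anal.}, 27(2):404--423, 1996.

\bibitem{FBC22}
C.~Falc\'o, R.~E. Baker, and J.~A. Carrillo. A local continuum model of cell-cell adhesion. arXiv:2206.14461, 2022.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, Berlin, second edition, 1983.

\bibitem{JKO98}
R.~Jordan, D.~Kinderlehrer, and F.~Otto. The variational formulation of the Fokker--Planck equation. \emph{SIAM J. Math. Anal.}, 29(1):1--17, 1998.

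\bibitem{LP00}
R.~S. Laugesen and M.~C. Pugh. Properties of steady states for thin film equations. \emph{European J. Appl. Math.}, 11(3):293--351, 2000.

\bibitem{LMG01}
P.-L. Lions and S.~Mas-Gallic. Une m\'ethode particulaire d\'eterministe pour des \'equations diffusives non lin\'eaires. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 332(4):369--376, 2001.

\bibitem{LV95}
P.-L. Lions and C.~Villani. R\'egularit\'e optimale de racines carr\'ees. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 321(12):1537--1541, 1995.

\bibitem{LW17}
J.-G. Liu and J.~Wang. A generalized Sz.~Nagy inequality in higher dimensions and the critical thin film equation. \emph{Nonlinearity}, 30(1):35--60, 2017.

\bibitem{MMS09}
D.~Matthes, R.~J. McCann, and G.~Savar\'e. A family of nonlinear fourth order equations of gradient flow type. \emph{Comm. Partial Differential Equations}, 34(11):1352--1397, 2009.

\bibitem{Nir59}
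L.~Nirenberg. On elliptic partial differential equations. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (3)}, 13:115--162, 1959.

\bibitem{NCS10}
A.~Novick-Cohen and A.~Shishkov. The thin film equation with backwards second order diffusion. \emph{Interfaces Free Bound.}, 12:463--496, 2010.

\bibitem{OPS22}
L.~\'O~N\'araigh, K.~E. Pang, and R.~J. Smith. Convergence analysis of the geometric thin-film equation. arXiv:2207.14175, 2022.

\bibitem{RS03}
R.~Rossi and G.~Savar\'e. Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 2(2):395--431, 2003.

\bibitem{WBB04}
T.~P. Witelski, A.~J. Bernoff, and A.~L. Bertozzi. Blowup and dissipation in a critical-case unstable thin film equation. \emph{European J. Appl. Math.}, 15(2):223--256, 2004.

\end{thebibliography}

\end{document}
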